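\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{{\rm i}}

\begin{document}

\title[]{The Hurwitz-type theorem for the regular Coulomb wave function via Rolle's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Coulomb wave function, Bessel function, non-real zeros, Appell polynomials, Hankel determinant}
\subjclass[2020]{33C15, 33C10, 30C15, 15A15}

\begin{abstract}
We give a short elementary proof of the theorem of Baricz and \v{S}tampach on the exact number of non-real zeros of the regular Coulomb wave function. The differential equation fixes the type of every real critical point of the associated Appell polynomials. This counts their zeros, and the count passes to the limit by Rolle's theorem and Hadamard's factorization. Hurwitz's theorem on Bessel functions follows, including its claim on purely imaginary zeros. The Hankel determinant formula behind the original proof is not needed, but we add a direct derivation of it.
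\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Hurwitz~\cite{hurwitz} says that, for non-integer $\nu<-1$, the Bessel function $J_{\nu}$ has exactly $\lfloor-\nu\rfloor$ conjugate pairs of non-real zeros. The regular Coulomb wave function $F_{L}(\eta,\cdot)$ contains $J_{L+1/2}$ as the case $\eta=0$, so one may ask for the same count when $\eta$ is any real number. For $L>-3/2$ all the zeros are real; see Ikebe~\cite{ikebe} for integer $L$, and \v{S}tampach and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{ss} in general. Baricz and \v{S}tampach~\cite{bs} proved that for $L<-3/2$ there are exactly $\lfloor-L-1/2\rfloor$ non-real pairs.

Their proof is the only one known to us for $\eta\neq0$, and it is the one on which later work relies; see, for example, Chung~\cite{chung}. It has three layers. The sums of negative powers of the zeros are identified, by the results of~\cite{ss}, with the moments of a family of orthogonal polynomials. The Hankel determinants of these moments are then evaluated. Finally, theorems of Grommer~\cite{grommer} and Chebotarev~\cite{chebotarev} convert the signs of the determinants into a count of zeros.

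The aim of this note is to show that all three layers can be dispensed with. Let $\phi$ be the entire factor of $F_{L}(\eta,\cdot)$, and let $A_{n}(x)=\phi(D)x^{n}$, where $D=d/dx$. The differential equation shows that the real critical points of $|A_{n+1}|$ are all local minima when $n+2L+2\leq0$, and all local maxima when $n+2L+2>0$. Thus the polynomials $A_{n}$ have at most one real zero up to a certain degree, and from then on they gain exactly one real zero at each step. This gives the number of their non-real zeros, which $\phi$ inherits. Beyond calculus, we use only Rouch\'e's theorem and Hadamard's factorization theorem. No determinants, orthogonality or asymptotic expansions occur, and one argument covers both ranges of $L$.

The scheme of the proof is an old one. For Bessel functions, approximation by polynomials whose zeros can be counted was used by Hurwitz himself, by Obreschkoff~\cite{obreschkoff} and P\'olya~\cite{polya}, and by Hille and Szeg\H{o}~\cite{hs}, who worked with Laguerre polynomials. Detecting non-real zeros by the type of the critical points goes back to de Gua and Fourier, and Ki and Kim~\cite{kikim} proved Hurwitz's theorem along those lines. Our passage to the limit combines Jensen's approximation~\cite{jensen} with the Hermite--Poulain theorem; see~\cite{cc} for this circle of ideas. The polynomials $A_{n}$ are also known. For $L>-1$, Mart\'{\i}nez-Finkelshtein, Silva Ribeiro, Sri Ranga and Tyaglov~\cite{mf} identified them as complementary Romanovski--Routh polynomials. What we add is the observation that their recurrence, taken for all real $L$, yields the whole Hurwitz-type theorem.

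The main result is Theorem~\ref{thm:main}. In Section~\ref{sec:coulomb}, we fix the notation and derive the recurrence for $A_{n}$. In Section~\ref{sec:appell}, we count the zeros of $A_{n}$. In Section~\ref{sec:zeros}, we pass to the limit and deduce Hurwitz's theorem as a special case. Section~\ref{sec:hankel} is not used elsewhere. It gives a direct proof of the determinant formula, which is the other main result of~\cite{bs}.

\section{The regular Coulomb wave function and the associated Appell polynomials}\label{sec:coulomb}

We write $\N=\{1,2,\dots\}$ and $\N_{0}=\N\cup\{0\}$. For $2L+2\notin-\N_{0}$, the function $F_{L}(\eta,z)$ is a constant multiple of $z^{L+1}\phi_{L}(\eta,z)$, where
\[
 \phi_{L}(\eta,z):={\rm e}^{-\ii z}\,{}_{1}F_{1}(L+1-\ii\eta;2L+2;2\ii z);
\]
see~\cite[\S14.1]{as}. If $\eta=0$ and $\nu=L+1/2$, then
\begin{equation}\label{eq:bessel}
 \phi_{L}(0,z)=\Gamma(\nu+1)\left(\frac{2}{z}\right)^{\!\nu}J_{\nu}(z)=\sum_{k=0}^{\infty}\frac{(-z^{2}/4)^{k}}{k!\,(\nu+1)_{k}}.
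\end{equation}
As in~\cite{bs}, formula~\eqref{eq:bessel} serves as the definition when $\eta=0$ and $L\in-\N$. Until Section~\ref{sec:hankel}, we assume that $L$ and $\eta$ are real and that one of these two definitions applies. We abbreviate
\[
 \phi:=\phi_{L}(\eta,\cdot)\quad\mbox{ and }\quad\alpha:=2L+2.
\]
Away from the origin, $F_{L}(\eta,\cdot)$ and $\phi$ have the same zeros. The function $\phi$ is entire, and Coulomb's equation $u''+(1-2\eta/z-L(L+1)/z^{2})u=0$ for $u=z^{L+1}\phi$ becomes
\begin{equation}\label{eq:ode}
 z\phi''+\alpha\phi'+(z-2\eta)\phi=0,\qquad\phi(0)=1.
\end{equation}

A power series $f(z)=\sum_{k}c_{k}z^{k}$ acts on polynomials by $f(D)p:=\sum_{k}c_{k}p^{(k)}$, and products of series act by composition. If $f(0)=1$, the \emph{Appell polynomials} of $f$ are the monic polynomials
\begin{equation}\label{eq:appell}
 A_{n}(x):=f(D)x^{n}=\sum_{k=0}^{n}c_{k}\,n(n-1)\cdots(n-k+1)\,x^{n-k},\quad n\in\N_{0}.
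\end{equation}
They satisfy $A_{n}'=nA_{n-1}$ and ${\rm e}^{xz}f(z)=\sum_{n}A_{n}(x)z^{n}/n!$.

Take $f=\phi$. By~\eqref{eq:ode}, the function $E(z)={\rm e}^{xz}\phi(z)$ solves
\[
 zE''+(\alpha-2xz)E'+\bigl((1+x^{2})z-\alpha x-2\eta\bigr)E=0.
\]
Comparing the coefficients of $z^{n}/n!$ and using $nA_{n-1}=A_{n}'$, we get
\begin{equation}\label{eq:rec}
 (n+\alpha)A_{n+1}=\bigl((2n+\alpha)x+2\eta\bigr)A_{n}-(1+x^{2})A_{n}',\quad n\in\N_{0}.
\end{equation}
For the numbers $\gamma_{n}:=\phi^{(n)}(0)=A_{n}(0)$, this reads
\begin{equation}\label{eq:taylor}
 (n+\alpha)\gamma_{n+1}=2\eta\gamma_{n}-n\gamma_{n-1}.
\end{equation}
Hence $\phi$ has real Taylor coefficients, by~\eqref{eq:taylor} if $\alpha\notin-\N_{0}$ and by~\eqref{eq:bessel} otherwise. Moreover, $|\gamma_{n+1}|\leq|\gamma_{n}|+2|\gamma_{n-1}|$ for large $n$. So $\gamma_{n}=O(2^{n})$, and $\phi$ has order at most~$1$.

\section{Zeros of the Appell polynomials}\label{sec:appell}

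Let $Z(f)$ denote the number of non-real zeros of $f$, counted with multiplicity. It is even when $f$ is a real polynomial. Put
\[
 m:=\max\bigl\{0,\lfloor-L-1/2\rfloor\bigr\}.
\]

\begin{thm}\label{thm:appell}
 The Appell polynomials of $\phi$ satisfy $Z(A_{n})=2m$ for all $n\in\N_{0}$ with $n+\alpha>0$.
\end{thm}

\begin{proof}
 Suppose that the real zeros of $A_{n}$ are simple, as is trivially true for $n=0$. Let $p:=A_{n+1}$, and let $\xi$ be a real zero of $p'=(n+1)A_{n}$. By~\eqref{eq:rec}, we have $(n+\alpha)p(\xi)=-(1+\xi^{2})A_{n}'(\xi)$, and therefore
 \begin{equation}\label{eq:sign}
  (n+\alpha)\,p(\xi)\,p''(\xi)=-(n+1)(1+\xi^{2})A_{n}'(\xi)^{2}<0.
 \end{equation}
 In particular $p(\xi)\neq0$, so the real zeros of $A_{n+1}$ are simple too. By induction, simplicity and~\eqref{eq:sign} hold for every $n$.

 If $n+\alpha\leq0$, then~\eqref{eq:sign} shows that $|p|$ has no positive local maximum on $\R$. Hence $A_{n+1}$ has at most one real zero.

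 If $n+\alpha>0$, then~\eqref{eq:sign} shows that every real zero of $p'$ is a strict local maximum of $|p|$. So the local maxima of $|p|$ are exactly the real zeros of $A_{n}$, and its local minima are exactly the real zeros of $A_{n+1}$. Since $|p|\to\infty$ at $\pm\infty$, there is one more minimum than there are maxima. Hence $Z(A_{n+1})=Z(A_{n})$.

 Let $N$ be the least $n\in\N_{0}$ with $n+\alpha>0$, that is, $N=\max\{0,\lfloor-2L-1\rfloor\}$. Then $A_{N}$ has at most one real zero, by the first case if $N\geq1$ and trivially if $N=0$. Thus $Z(A_{N})=2\lfloor N/2\rfloor=2m$, and the second case extends this to all $n\geq N$.
\end{proof}

\begin{rem}
 For $L>-1$, relation~\eqref{eq:rec} is equivalent to the three-term recurrence in~\cite[Thm.~1.1]{mf}, after normalization and a change of the sign of $\eta$. Note that the proof above never divides by $n+\alpha$. This is why the values $\eta=0$, $L\in-\N$ need no separate treatment.
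\end{rem}

\section{Counting the zeros of the regular Coulomb wave function}\label{sec:zeros}

We use two textbook facts about entire functions; see~\cite[\S3.45 and \S8.24]{titchmarsh}.
\begin{enumerate}[(a)]
 \item If $g_{k}\to g\not\equiv0$ locally uniformly and $Z(g_{k})\leq M$ for all large $k$, then $Z(g)\leq M$. This is Rouch\'e's theorem on small discs around the non-real zeros of $g$.
 \item (Hadamard) If $f$ has order at most $1$, $f(0)=1$, and $z_{j}$ are the zeros of $f$, then $f(z)={\rm e}^{f'(0)z}\prod_{j}(1-z/z_{j}){\rm e}^{z/z_{j}}$, with absolute and locally uniform convergence.
\end{enumerate}
The next lemma is classical in substance, and we prove it in full.

\begin{lem}\label{lem:limit}
 Let $f$ be an entire function of order at most $1$ with real Taylor coefficients and $f(0)=1$. If its Appell polynomials satisfy $Z(A_{n})=M$ for all large $n$, then $Z(f)=M$.
\end{lem}

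\begin{proof}
 By~\eqref{eq:appell},
 \[
  \left(\frac{z}{n}\right)^{\!n}A_{n}\!\left(\frac{n}{z}\right)=\sum_{k=0}^{n}\frac{n(n-1)\cdots(n-k+1)}{n^{k}}\,c_{k}z^{k}.
 \]
 The fractions in the sum lie in $[0,1]$ and tend to $1$, so these polynomials converge to $f$ locally uniformly. For large $n$ they have $M$ non-real zeros. Thus $Z(f)\leq M$ by~(a).

 For the converse, note first that for a real polynomial $p\neq0$ and real $b$ and $t\neq0$,
 \begin{equation}\label{eq:rolle}
  Z\bigl({\rm e}^{bD}p\bigr)=Z(p)\quad\mbox{ and }\quad Z\bigl((1-D/t)p\bigr)\leq Z(p).
 \end{equation}
 Indeed, ${\rm e}^{bD}p(x)=p(x+b)$. The polynomial $p-p'/t=-t^{-1}{\rm e}^{tx}({\rm e}^{-tx}p)'$ has the same degree as $p$ and, by Rolle's theorem, at most one real zero fewer, counted with multiplicity. Since $Z$ is even, the inequality follows.

 Let $q$ be the real polynomial of degree $Z(f)$ with $q(0)=1$ whose zeros are the non-real zeros of $f$. By~(b), $f$ is a locally uniform limit of functions of the form
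 \[
  f_{k}(z)={\rm e}^{b_{k}z}\,q(z)\prod_{j}\left(1-\frac{z}{t_{j}}\right),
 \]
 where each product is finite and $b_{k}$ and $t_{j}$ are real. Fix a large $n$. The polynomial $q(D)x^{n}$ has degree $n$ and is divisible by $x^{n-Z(f)}$, so it has at most $Z(f)$ non-real zeros. By~\eqref{eq:rolle}, the same is true of $f_{k}(D)x^{n}$. As $k\to\infty$, these polynomials converge coefficientwise to $A_{n}$. So~(a) gives $M=Z(A_{n})\leq Z(f)$.
\end{proof}

We can now prove~\cite[Thm.~11]{bs}.

\begin{thm}\label{thm:main}
 Let $L,\eta\in\R$.
 \begin{enumerate}[{\upshape i)}]
  \item If $L>-3/2$, with $L\neq-1$ when $\eta\neq0$, then $F_{L}(\eta,\cdot)$ has only real zeros.
  \item Let $L<-3/2$, with $L\notin-\N/2$ when $\eta\neq0$ and $L\notin-\N-1/2$ when $\eta=0$. Then $F_{L}(\eta,\cdot)$ has exactly $\lfloor-L-1/2\rfloor$ distinct conjugate pairs of non-real zeros.
 \end{enumerate}
 In both cases, there are infinitely many real zeros.
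\end{thm}

\begin{proof}
 The parameters in i) and ii) are those admitted in Section~\ref{sec:coulomb}. Theorem~\ref{thm:appell} and Lemma~\ref{lem:limit} give $Z(\phi)=2m$, where $m=0$ in case i) and $m=\lfloor-L-1/2\rfloor$ in case ii). The zeros of $\phi$ are simple, because $\phi(0)=1$ and the equation~\eqref{eq:ode} has no singular point in $\C\setminus\{0\}$. So the $m$ pairs are distinct.

 If $\phi$ had only finitely many zeros, (b) would give $\phi(z)={\rm e}^{bz}r(z)$ with $b\in\R$ and a polynomial $r\neq0$. The terms of highest degree in~\eqref{eq:ode} would then force $b^{2}+1=0$, which is impossible.
\end{proof}

For $\eta=0$ we recover Hurwitz's theorem. The same reasoning about extrema gives its claim on purely imaginary zeros, which was not derived in~\cite{bs}.

\begin{cor}[Hurwitz]
 For $\nu>-1$, the function $J_{\nu}$ has only real zeros. For non-integer $\nu<-1$, it has exactly $2\lfloor-\nu\rfloor$ non-real zeros. Two of them are purely imaginary if $\lfloor-\nu\rfloor$ is odd, and none if $\lfloor-\nu\rfloor$ is even.
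\end{cor}

\begin{proof}
 The counts are the case $\eta=0$, $L=\nu-1/2$ of Theorem~\ref{thm:main}. By~\eqref{eq:bessel} and~\eqref{eq:ode}, the function $y(t)=\phi(\ii t)$ is real and satisfies $ty''+\alpha y'=ty$. At a critical point $t>0$ we have $y''=y$. So $|y|$ has no positive local maximum on $(0,\infty)$, and $y$ has at most one zero there. Since $\phi$ is real and even, the reflection $z\mapsto-\bar{z}$ permutes its $\lfloor-\nu\rfloor$ zeros in the upper half-plane. Hence the number of those on the imaginary axis has the parity of $\lfloor-\nu\rfloor$.
\end{proof}

\section{Hankel determinants}\label{sec:hankel}

In this section, $L,\eta\in\C$ and $2L+2\notin-\N_{0}$. We write $\phi_{L}=\phi_{L}(\eta,\cdot)$. Relation~\eqref{eq:taylor} still holds. It shows that $\phi_{L}$ has order at most $1$ and is the only entire solution of~\eqref{eq:ode}. For $k\geq2$, let $\zeta_{L}(k)$ be the sum of $z_{j}^{-k}$ over the zeros $z_{j}$ of $\phi_{L}$, and put
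\[
 H_{n}(L):=\bigl(\zeta_{L}(i+j+2)\bigr)_{i,j=0}^{n-1}.
\]
The following is~\cite[Thm.~1]{bs}. We prove it with the two-variable generating function of a Hankel matrix, a standard device for which we refer to Gessel and Xin~\cite{gx}. The argument amounts to one step of the continued fraction mentioned in~\cite[Rem.~2]{bs}.

\begin{thm}
 For every $n\in\N$,
 \[
  \det H_{n}(L)=\prod_{k=0}^{n-1}\frac{1}{(2L+2n-2k+1)^{2k+1}}\left(1+\frac{\eta^{2}}{(L+n-k)^{2}}\right)^{\!k+1}.
 \]
\end{thm}

\begin{proof}
 Put $\beta:=\eta/(L+1)=\phi_{L}'(0)$, $b:=2L+3$ and $c:=(1+\beta^{2})/b$. By~(b), near the origin,
 \[
  g_{L}(z):=\beta-\frac{\phi_{L}'(z)}{\phi_{L}(z)}=\sum_{k\geq2}\zeta_{L}(k)z^{k-1},
 \]
 and so
 \[
  K_{L}(z,w):=\frac{g_{L}(z)-g_{L}(w)}{z-w}=\sum_{i,j\geq0}\zeta_{L}(i+j+2)z^{i}w^{j}.
 \]

 Define an entire function $u$ by $\beta\phi_{L}-\phi_{L}'=zu$. Then~\eqref{eq:ode} becomes
 \begin{equation}\label{eq:u}
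  zu'+(b+\beta z)u=bc\,\phi_{L}.
 \end{equation}
 This gives $u(0)=c$. Applying $\beta-d/dz$ to both sides gives $zu''+(2L+4)u'+(z-2\eta)u=0$. Hence $u=c\,\phi_{L+1}$, and $g_{L}(z)=czr(z)$ with $r:=\phi_{L+1}/\phi_{L}$.

 If $c=0$, then $g_{L}=0$ and both sides of the asserted formula vanish. Otherwise, dividing~\eqref{eq:u} by $bzu$ yields
 \[
  \frac{1}{zr(z)}=\frac{1}{z}-\frac{g_{L+1}(z)}{b}+\mathrm{const}.
 \]
 Subtracting this identity from the same identity at $w$, we find
 \[
  K_{L}(z,w)=c\,r(z)r(w)\left(1+\frac{zw}{b}K_{L+1}(z,w)\right).
 \]
 Let $T$ be the $n\times n$ lower triangular Toeplitz matrix of the Taylor coefficients of $r$. Its diagonal entries are $r(0)=1$. Comparing coefficients, we obtain
 \[
  H_{n}(L)=c\,T\begin{pmatrix}1&0\\0&b^{-1}H_{n-1}(L+1)\end{pmatrix}T^{\top}.
 \]
 Therefore $\det H_{n}(L)=b^{1-2n}(1+\beta^{2})^{n}\det H_{n-1}(L+1)$, where $\det H_{0}:=1$. The multiplier is the factor with $k=n-1$ in the asserted product, so the formula follows by induction on $n$.
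\end{proof}

\begin{thebibliography}{99}

\bibitem{as} M.~Abramowitz, I.~A.~Stegun, \emph{Handbook of Mathematical Functions}, National Bureau of Standards, Washington, 1964.

\bibitem{bs} \'A.~Baricz, F.~\v{S}tampach, The Hurwitz-type theorem for the regular Coulomb wave function via Hankel determinants, \emph{Linear Algebra Appl.} 548 (2018), 259--272; arXiv:1708.07729.

\bibitem{chebotarev} N.~Chebotarev (Tschebotareff), \"Uber die Realit\"at von Nullstellen ganzer transzendenter Funktionen, \emph{Math. Ann.} 99 (1928), 660--686.

\bibitem{chung} S.-Y.~Chung, Uniform bounds, zero separation and monotonicity for the regular Coulomb wave functions, arXiv:2409.17305.

\bibitem{cc} T.~Craven, G.~Csordas, Differential operators of infinite order and the distribution of zeros of entire functions, \emph{J. Math. Anal. Appl.} 186 (1994), 799--820.

\bibitem{gx} I.~Gessel, G.~Xin, The generating function of ternary trees and continued fractions, \emph{Electron. J. Combin.} 13 (2006), R53; arXiv:math/0505217.

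\bibitem{grommer} J.~Grommer, Ganze transzendente Funktionen mit lauter reellen Nullstellen, \emph{J. Reine Angew. Math.} 144 (1914), 114--166.

\bibitem{hs} E.~Hille, G.~Szeg\H{o}, On the complex zeros of the Bessel functions, \emph{Bull. Amer. Math. Soc.} 49 (1943), 605--610.

\bibitem{hurwitz} A.~Hurwitz, Ueber die Nullstellen der Bessel'schen Function, \emph{Math. Ann.} 33 (1889), 246--266.

\bibitem{ikebe} Y.~Ikebe, The zeros of regular Coulomb wave functions and of their derivatives, \emph{Math. Comp.} 29 (1975), 878--887.

\bibitem{jensen} J.~L.~W.~V.~Jensen, Recherches sur la th\'eorie des \'equations, \emph{Acta Math.} 36 (1913), 181--195.

\bibitem{kikim} H.~Ki, Y.-O.~Kim, On the number of nonreal zeros of real entire functions and the Fourier--P\'olya conjecture, \emph{Duke Math. J.} 104 (2000), 45--73.

\bibitem{mf} A.~Mart\'{\i}nez-Finkelshtein, L.~L.~Silva Ribeiro, A.~Sri Ranga, M.~Tyaglov, Complementary Romanovski--Routh polynomials: from orthogonal polynomials on the unit circle to Coulomb wave functions, arXiv:1806.02232.

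\bibitem{obreschkoff} N.~Obreschkoff, \"Uber die Nullstellen der Besselschen Funktionen, \emph{Jahresber. Deutsch. Math.-Verein.} 38 (1929), 156--161.

\bibitem{polya} G.~P\'olya, \"Uber einen Satz von Laguerre, \emph{Jahresber. Deutsch. Math.-Verein.} 38 (1929), 161--168.

\bibitem{ss} F.~\v{S}tampach, P.~\v{S}\v{t}ov\'{\i}\v{c}ek, Orthogonal polynomials associated with Coulomb wave functions, \emph{J. Math. Anal. Appl.} 419 (2014), 231--254; arXiv:1403.8083.

\bibitem{titchmarsh} E.~C.~Titchmarsh, \emph{The Theory of Functions}, 2nd ed., Oxford University Press, 1939.

\end{thebibliography}

\end{document}
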